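# Terascale Neutrino Interactions Without a Neutrino Beam: Longitudinal Boson Pairs at a Muon Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article extends the reach for non-standard neutral-current couplings of the muon neutrino, which the NuSOnG proposal placed near 5 TeV. Operators of dimension eight and higher can hide these couplings from two-body reactions of charged leptons. We show that they cannot hide them from $\mu^+\mu^-$ annihilation into two fermions and two longitudinal weak bosons. For contact interactions with arbitrary dependence on the Higgs field, the tree-level rate is at least $G_F^4s^3/768\pi^5$ times an explicit positive definite quadratic form in the six hidden couplings. This bound is optimal. For a 10 TeV collider, an ideal detector, and an assumed background as large as the entire two-fermion cross section, the sensitivity is $(2$–$3)\times10^{-5}$ in units of the Fermi interaction, corresponding to 36–46 TeV. This is about 50 to 400 times finer than the NuSOnG goals, and at least five times finer than the best projection we know of for neutrino-electron scattering. The gain requires the interaction to remain pointlike at the collider energy.

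## I. INTRODUCTION

Physics at the TeV scale may act on neutrinos differently than on charged leptons. The usual test is a precision measurement of the coefficients in

$$\mathcal L_{\rm NSI}=-2\sqrt2G_F\,\varepsilon^{fP}\,(\bar\nu_\mu\gamma^\alpha P_L\nu_\mu)(\bar f\gamma_\alpha Pf), \tag{1}$$

where $f=e,u,d$ and $P=L,R$. These non-standard interactions (NSI) define a scale $\Lambda=(2G_F|\varepsilon|)^{-1/2}$.

Adams *et al.* [1] showed that NuSOnG would determine them to between $0.8\times10^{-3}$ and $4\times10^{-3}$ at $1\sigma$. The best later projection we know of uses the neutrinos from a 10 TeV muon collider. De Gouvêa and Thompson [2] find that these would fix the neutrino-electron couplings to about 0.05%. For couplings of size 0.23–0.5, we translate this into $|\varepsilon^{eP}|\lesssim(1.2$–$2.5)\times10^{-4}$. The flux available at such a collider was recently revised upward [3].

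At dimension six, $SU(2)_L$ ties Eq. (1) to charged-lepton interactions, which colliders probe well [4,5]. The special role claimed for neutrino beams therefore rests on higher operators containing the Higgs field, which break this tie [1,6,7].

Davidson and Sanz [8] noticed that one such operator of dimension eight produces $W^+W^-\ell^+\ell^-$ events. They estimated an LHC sensitivity of $3\times10^{-3}$ to quark couplings. Their idea is our starting point. Their signal depends on the choice of operator, however, and we will exhibit one with the same NSI and no leading $W^+W^-$ signal.

Our main result, Eq. (15), removes this dependence. Adding $ZZ$ and $WZ$ final states gives a minimum rate which no combination of operators, of any dimension, can evade. Related arguments have been used for Higgs couplings [9,10].

Sec. II lists the experimental assumptions. Sec. III derives the minimum rate and explains how to measure it. Sec. IV gives the reach. Sec. V treats specific operators, and the cases in which a neutrino beam remains the better tool. Like the NSI analysis of Ref. [1], ours concerns four-fermion operators and not shifts of the $Z$ couplings.

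## II. CONCEPTUAL DESIGN FOR THE MEASUREMENT

We assume unpolarized $\mu^+\mu^-$ collisions at $\sqrt s=10$ TeV, with integrated luminosity $L=10\ {\rm ab}^{-1}$. As in Ref. [2], the detector is ideal. There are two samples:

- a lepton sample, $e^+e^-VV$ and $e\nu VV$;
- a quark sample, $q\bar q'VV$ with light quarks.

Here $V$ is a $W$ or a $Z$, and the two need not be distinguished. Both bosons decay to hadrons, with combined branching fraction $\mathcal B=0.45$.

The four particles must carry the full collision energy. Each must have an energy above 250 GeV and lie more than $10^\circ$ from the beam axis. Every pair must have a mass above 250 GeV.

We have not calculated or simulated the backgrounds. Instead we assume two ceilings:

- The background $\sigma_B$ passing these cuts is no larger than the whole Born cross section for $\mu^+\mu^-\to e^+e^-$ or $q\bar q$, respectively.
- Its part with two longitudinal bosons, $\sigma^{\rm SM}_{LL}$, is no larger than 1% of that Born cross section.

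Both ceilings are meant to be generous, since the irreducible background is two orders higher in $\alpha_W\simeq0.03$. They enter the numerical reach but not the minimum rate.

The Born cross section is $N_c\sum(g^2T_3T_3'+g'^2YY')^2/48\pi s$, summed over helicities. We use $g^2=0.425$ and $g'^2=0.128$. Table I compares it with the signal derived below.

**Table I.** Cross sections at 10 TeV before cuts. The signals are minimum values for a hidden coupling of $10^{-4}$.

| Process | Cross section |
|---|---|
| Signal, $e_R$ | 6.8 fb |
| Signal, $e_L$ | 5.1 fb |
| Signal, $u_R$ or $d_R$ | 20 fb |
| Signal, $u_L$ or $d_L$ | 8.8 fb |
| Standard Model $e^+e^-$ | 1.13 fb |
| Standard Model $q\bar q$, five flavors | 6.36 fb |

## III. NEUTRINO COUPLINGS IN MULTIBOSON PRODUCTION

### A. Contact Interactions of Arbitrary Dimension

Write the Higgs doublet as $H=(G^+,\phi)^T$, with $\phi=(v+h+iG^0)/\sqrt2$ and $v^{-2}=\sqrt2G_F$. Define $r^2=H^\dagger H$ and

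$$X=\frac{2r^2}{v^2}-1=\frac{2h}{v}+\frac{h^2+(G^0)^2+2G^+G^-}{v^2}. \tag{2}$$

For any left-handed doublet $(u,d)$, form the combinations

$$\hat u=\frac{\phi u-G^+d}{r},\qquad \hat d=\frac{G^-u+\phi^*d}{r}, \tag{3}$$

as in the electroweak chiral Lagrangian [11]. They are $SU(2)_L$ singlets whose hypercharges equal their electric charges. They reduce to $u$ and $d$ in unitary gauge. The muon doublet gives $\hat\nu$ and $\hat\mu$ in the same way, and for right-handed fermions we set $\hat f=f$.

A gauge-invariant operator without derivatives is fixed by its form in unitary gauge. There the only constraint is charge conservation. With $[ab]=\bar a\gamma^\alpha b$ for chiral fields, the most general interaction of the left-handed muon current with a first-generation current is therefore

$$\mathcal L=-\frac{2}{v^2}\Big\{\sum_f\big(\varepsilon_f[\hat\nu\hat\nu]+\eta_f[\hat\mu\hat\mu]\big)\cdot[\hat f\hat f]+\big(\kappa\,[\hat\nu\hat\mu]\cdot[\hat d\hat u]+{\rm h.c.}\big)\Big\}. \tag{4}$$

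There is one $\kappa$ for the quark doublet and one, $\kappa_e$, for $(u,d)=(\nu_e,e_L)$. We neglect quark mixing. Terms with other helicities or flavors feed different external states, so they can only increase the rates bounded below.

All coefficients in Eq. (4) are arbitrary smooth functions of $X$. This covers every number of Higgs fields. From Eq. (9) onward, a coefficient means its value at $X=0$, and a prime means $d/dX$ there. The values $\varepsilon_f$ are then the couplings of Eq. (1), and $\eta_f$ are the corresponding muon couplings.

We will be concerned with the six differences

$$\begin{aligned}
\Delta_{fR}&=\varepsilon^{fR}-\eta^{fR}\quad(f=e,u,d),&\Delta_{eL}&=\varepsilon^{eL}-\eta^{eL}+{\rm Re}\,\kappa_e,\\
\Delta_{uL}&=\varepsilon^{uL}-\eta^{dL},&\Delta_{dL}&=\varepsilon^{dL}-\eta^{uL}.
\end{aligned}\tag{5}$$

They vanish for operators of dimension six, so they measure the hidden part of the NSI. In the setting of Ref. [1], where only the neutrino neutral-current couplings are switched on, $\Delta=\varepsilon$.

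### B. A New Technique: Subtraction Through $Z$ Pairs

Let $w=G^+G^-/r^2$ and $c=\phi G^-/r^2$. By Eq. (3), the coefficients of $[\mu\mu]$ in $[\hat\nu\hat\nu]$, $[\hat\mu\hat\mu]$ and $[\hat\nu\hat\mu]$ are $w$, $1-w$ and $-\phi^*G^-/r^2$. For the other doublet,

$$\begin{aligned}
[\hat u\hat u]&=(1-w)[uu]+w[dd]-(c\,[du]+{\rm h.c.}),\\
[\hat d\hat d]&=[uu]+[dd]-[\hat u\hat u],\\
[\hat d\hat u]&=r^{-2}\big\{\phi G^+([uu]-[dd])+\phi^2[du]-G^+G^+[ud]\big\}.
\end{aligned}\tag{6}$$

The part of Eq. (4) which annihilates a muon pair is thus $-(2/v^2)[\mu\mu]\cdot\sum C_{ab}[ab]$. For a right-handed fermion,

$$C_{ff}=w\,\varepsilon_f+(1-w)\eta_f. \tag{7}$$

For a doublet,

$$\begin{aligned}
C_{dd}&=w^2\varepsilon_u+w(1-w)(\varepsilon_d+\eta_u+2\,{\rm Re}\,\kappa)+(1-w)^2\eta_d,\\
C_{uu}&=w^2\varepsilon_d+w(1-w)(\varepsilon_u+\eta_d-2\,{\rm Re}\,\kappa)+(1-w)^2\eta_u,\\
C_{du}&=c\,\big\{(1-w)(\eta_d-\eta_u-\kappa)+w(\varepsilon_d-\varepsilon_u+\kappa^*)\big\}.
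\end{aligned}\tag{8}$$

These expressions are exact. As a check, the dimension-six triplet operator has $\varepsilon_u=\eta_d=1$, $\varepsilon_d=\eta_u=-1$ and $\kappa=2$. All dependence on the scalars then disappears, as it must.

Now expand in the scalars, using Eq. (2) and

$$w=\frac{2G^+G^-}{v^2}+\dots,\qquad c=\frac{\sqrt2G^-}{v}\Big(1+\frac{iG^0-h}{v}+\dots\Big).$$

Denote by $a/v^n$ the vertex factor which $C_{ab}$ supplies for $n$ scalars. The vertices with two Goldstone bosons are

$$a_f^{+-}=2(y_f+\eta_f'),\qquad a_f^{00}=2\eta_f',\qquad a^{-0}_{du}=i\sqrt2\,\zeta, \tag{9}$$

where $\zeta=\eta_d-\eta_u-\kappa$. For a right-handed fermion $y_f=\varepsilon_f-\eta_f$. For a doublet,

$$y_d=\varepsilon_d+\eta_u-2\eta_d+2\,{\rm Re}\,\kappa,\qquad y_u=\varepsilon_u+\eta_d-2\eta_u-2\,{\rm Re}\,\kappa.$$

The slope $\eta_f'$ is invisible at low energy, and it can cancel the charged vertex. But $X$ contains the charged and neutral Goldstone bosons symmetrically, so the slope drops out of the difference $a_f^{+-}-a_f^{00}=2y_f$. Comparison with Eq. (5) gives the sum rules

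$$\begin{aligned}
\Delta_{fR}&=y_{fR},&\Delta_{eL}&=y_{eL}+{\rm Re}\,\zeta_e,\\
\Delta_{uL}&=y_{uL}-2\,{\rm Re}\,\zeta_q,&\Delta_{dL}&=y_{dL}+2\,{\rm Re}\,\zeta_q.
\end{aligned}\tag{10}$$

Every hidden coupling is therefore a fixed linear combination of two-Goldstone vertices. No other Taylor coefficient of Eq. (4) appears.

### C. Cross Sections

We work at tree level and to first order in Eq. (4) in the amplitude, with massless fermions. The equivalence theorem [12] states that an amplitude for longitudinal bosons equals the Goldstone amplitude, up to a phase and to terms suppressed by $M_W/E$. Here $E$ is the smallest boson energy or pair mass.

Other diagrams make the Goldstone pair from a virtual gauge boson or Higgs boson. They carry an extra factor $M_W^2/E^2$ or $m_h^2/E^2$. At leading power only the contact vertices remain.

Let $p_1,p_2$ be the $\mu^-,\mu^+$ momenta, and $k_1,k_2$ those of the outgoing fermion and antifermion. For a left-handed pair and $n$ scalars,

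$$|\mathcal M|^2=\frac{4|a|^2}{v^{4+2n}}\;16\,(p_1\cdot k_2)(p_2\cdot k_1). \tag{11}$$

For a right-handed pair, exchange $k_1$ and $k_2$. Define $x_i=2k_i^0/\sqrt s$ and $z=(k_1+k_2)^2/s$. Averaging over the beam direction gives

$$16\,(p_1\cdot k_2)(p_2\cdot k_1)\;\to\;\tfrac23s^2(x_1x_2+z). \tag{12}$$

The phase space of $N=n+2$ massless particles has volume $(s/16\pi^2)^n/[8\pi(n+1)!\,n!]$ [13]. Each $x_i$ is distributed as $x(1-x)^{N-3}$, so $\langle x\rangle=2/N$ and $\langle x^2\rangle=6/[N(N+1)]$. The energy fractions sum to 2, and the squared pair masses sum to $s$. Hence

$$\langle x_1x_2\rangle=\frac{4N-2}{N(N^2-1)},\qquad\langle z\rangle=\frac{2}{N(N-1)},\qquad\langle x_1x_2+z\rangle=\frac{6}{N^2-1}.$$

Including the flux factor $1/2s$ and the spin average $1/4$,

$$\sigma_n=N_c\,\sigma_0\,|a|^2\,\frac{3\,\xi^n}{(n+1)(n+3)\,(n+1)!\,n!},\qquad\sigma_0=\frac{G_F^2s}{6\pi},\quad\xi=\frac{s}{16\pi^2v^2}. \tag{13}$$

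An extra factor $1/2$ applies for two identical scalars. For $n=2$ this is $N_c\sigma_*|a|^2/60$, where

$$\sigma_*=\sigma_0\xi^2=\frac{G_F^4s^3}{768\pi^5}.$$

At 10 TeV, $\sigma_0=2.81\times10^{11}$ ab, $\xi=10.4$ and $\sigma_*=3.07\times10^{13}$ ab.

### D. The Minimum Rate

For each fermion $f$, the $W^+W^-$ and $ZZ$ rates together obey

$$\frac{|a_f^{+-}|^2}{60}+\frac{|a_f^{00}|^2}{120}=\frac{(y_f+\eta_f')^2}{15}+\frac{\eta_f'^2}{30}=\frac{y_f^2}{45}+\frac{1}{10}\Big(\eta_f'+\frac23y_f\Big)^2\ge\frac{y_f^2}{45}, \tag{14}$$

in units of $N_c\sigma_*$. The two charge states of $WZ$ add $|\zeta|^2/15$.

It remains to minimize these sums subject to Eq. (10). For the left-handed electron, the Cauchy–Schwarz inequality gives

$$\frac{y_{eL}^2}{45}+\frac{|\zeta_e|^2}{15}\ge\frac{\Delta_{eL}^2}{45+15}.$$

For left-handed quarks, put $y_\pm=y_{dL}\pm y_{uL}$. The sum to be minimized is $(y_+^2+y_-^2)/90+|\zeta_q|^2/15$. The constraints are $y_+=\Delta_{dL}+\Delta_{uL}$ and $y_-+4\,{\rm Re}\,\zeta_q=\Delta_{dL}-\Delta_{uL}$. The same inequality now gives the denominator $90+16\cdot15=330$.

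The new-physics cross sections for two longitudinal bosons therefore satisfy

$$\boxed{\begin{aligned}
\sigma_\ell&\ge\sigma_*\Big[\frac{\Delta_{eR}^2}{45}+\frac{\Delta_{eL}^2}{60}\Big],\\
\sigma_q&\ge3\sigma_*\Big[\frac{\Delta_{uR}^2+\Delta_{dR}^2}{45}+\frac{(\Delta_{uL}+\Delta_{dL})^2}{90}+\frac{(\Delta_{uL}-\Delta_{dL})^2}{330}\Big].
\end{aligned}}\tag{15}$$

This is our main result. Minimizing over all couplings but one gives

$$\sigma\ge N_c\,\sigma_*\,\Delta^2/K, \tag{16}$$

with $K=45$ for right-handed fermions, $K=60$ for $e_L$, and $K=105$ for $u_L$ or $d_L$.

The constants cannot be improved. The quantities $y_f$, $\zeta$ and $\eta_f'$ can be chosen independently, so each inequality above can be saturated. Ordinary polynomial operators suffice. A factor $(1+X)^2$ clears the denominators in Eq. (4), and a further linear factor sets the required slope.

By Eq. (11), all channels of a given chirality have the same kinematic distribution. The cuts of Sec. II thus multiply Eq. (15) by a common acceptance $A$.

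### E. A $2\times10^{-5}$ Measurement Goal

We first bound the acceptance. By Eq. (12), the signal density relative to normalized four-body phase space is $\frac52(x_1x_2+z)\le5$.

- **Energies.** In phase space, $x$ has density $6x(1-x)$. The four cuts $x>1/20$ remove at most $4\cdot5\cdot3/400=0.15$ of the signal.
- **Masses.** Two complementary pairs have joint density $12\lambda^{1/2}(1,z,z')\le12(1-z')$, with $\lambda$ the Källén function. The density of $z$ is therefore at most 6. The six cuts $z>1/1600$ remove at most $6\cdot5\cdot6/1600=0.113$.
- **Angles.** The initial state has $J=1$, so each polar angle follows a positive mixture of $(1\pm\cos\theta)^2$ and $\sin^2\theta$. The four cuts remove at most $4\cdot\frac32(1-\cos10^\circ)=0.092$.

Hence $A>0.64$, and we use $A=0.6$.

Transverse bosons can be subtracted using the data alone. Let $t$ be the absolute cosine of the decay angle in a boson's rest frame, measured from its flight direction. Its density on $[0,1]$ is $\frac34(1+t^2)$ for a transverse boson and $\frac32(1-t^2)$ for a longitudinal one. The standard weight $2-5t^2$ has means 0 and 1 in these two cases, and mean squares $17/7$ and $15/7$.

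Integration over the decay azimuths removes interference between helicities. Weighting each event by the product of its two weights therefore counts longitudinal pairs, with a $2\sigma$ error

$$\delta\sigma\le2\cdot\frac{17}{7}\sqrt{\frac{\sigma_B}{\mathcal BL}}. \tag{17}$$

The ceilings of Sec. II give 77 ab for leptons and 183 ab for quarks.

The signal may interfere destructively with the Standard Model. If the data agree with the Standard Model, the triangle inequality for the amplitudes gives

$$A\sigma\le\Big(\sqrt{\sigma_{LL}^{\rm SM}+\delta\sigma}+\sqrt{\sigma_{LL}^{\rm SM}}\Big)^2, \tag{18}$$

whatever the phases. The right side is at most 163 ab for leptons and 560 ab for quarks. Eq. (16) then gives $|\Delta_{eR}|<2.0\times10^{-5}$.

This figure depends weakly on the assumptions. Lowering both ceilings tenfold would improve it by about a factor of two. Electroweak radiative corrections are large at this energy [14] and are not included. A threefold loss of signal would weaken the bound by $\sqrt3$.

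## IV. THE TERASCALE PHYSICS REACH

Table II collects the results of Eqs. (16) and (18).

**Table II.** Projected $2\sigma$ bounds on $|\varepsilon|$. The NuSOnG column doubles the $1\sigma$ goals of Ref. [1]. The columns marked $\eta=0$ apply to fully hidden NSI. The $e_L$ row assumes $\kappa_e=0$, as does Ref. [1].

| Coupling | NuSOnG | Later work | This article, $\eta=0$ | $\Lambda$, $\eta=0$ | This article, $\eta$ free |
|---|---|---|---|---|---|
| $e_R$ | $5\times10^{-3}$ | $(1.2$–$2.5)\times10^{-4}$ [2] | $2.0\times10^{-5}$ | 46 TeV | $5.3\times10^{-5}$ |
| $e_L$ | $3\times10^{-3}$ | $(1.2$–$2.5)\times10^{-4}$ [2] | $2.3\times10^{-5}$ | 43 TeV | $5.6\times10^{-5}$ |
| $u_R$; $d_R$ | $4$; $8\times10^{-3}$ | — | $2.1\times10^{-5}$ | 45 TeV | $6.6\times10^{-5}$ |
| $u_L$; $d_L$ | $2$; $1.6\times10^{-3}$ | $3\times10^{-3}$ [8] | $3.3\times10^{-5}$ | 36 TeV | $7.8\times10^{-5}$ |

### A. Neutrino-lepton NSI

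The electron couplings improve on NuSOnG by factors of 130 and 250. They improve on Ref. [2], which assumes a collider of the same energy, by a factor of five or more.

Bigaran *et al.* [5] study collisions of the neutrinos radiated by the muon beams. Their fits use dimension-six operators, for which $\Delta=0$. Applied to a hidden coupling, that mechanism costs two transverse $W$ emissions, so its rate is $\sigma_0\varepsilon^2$ times $\alpha_W^2$ and logarithms. The minimum rate for $e_R$ in Eq. (15) is $2.4\,\sigma_0\Delta^2$.

### B. Neutrino-quark NSI

Here the gain over NuSOnG is a factor of about 50 to 400. There is also a qualitative change. The inclusive ratios of Ref. [1] constrain only two combinations of the four quark couplings, and they assume that the charged current is unmodified. Eq. (15) bounds all four at once, for any value of $\kappa_q$. No parton distributions enter.

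### C. Allowing for Charged-Lepton Couplings

If the $\eta$'s are free, they are measured in $\mu^+\mu^-\to f\bar f$. At tree level,

$$\sigma/\sigma_{\rm SM}=1+b_1s+b_2s^2.$$

The last term equals $N_c\sigma_0\sum|\eta|^2/\sigma_{\rm SM}$, summed over helicities and flavors, and so admits no cancellation.

Suppose the ratio lies within $\delta$ of unity at both $s$ and $s/R$. Eliminating $b_1$ gives

$$b_2s^2\le\delta\,\frac{R(R+1)}{R-1}. \tag{19}$$

We assume a 3 TeV stage with $1\ {\rm ab}^{-1}$ and take $\delta=2\%$, about twice the statistical error of the electron sample at each energy. Then $b_2s^2\le0.27$. This gives $|\eta|<3.3\times10^{-5}$ for electrons and $4.5\times10^{-5}$ for quarks. Adding these to the bounds on $\Delta$ gives the last column of Table II.

### D. Other Neutrino Flavors

With electron beams, one boson is enough. Promote $\varepsilon^{eR}$ and $\eta^{eR}$ to matrices in lepton flavor. By Eq. (6), the vertex for $e^+e^-\to\ell_\alpha\bar\nu_\beta G^+$ has $a=\sqrt2(\eta^{eR}-\varepsilon^{eR})_{\alpha\beta}$, and no slope enters. Eq. (13) with $n=1$, summed over both charges, gives

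$$\sigma(e^+e^-\to\ell\nu W_L)\ge\frac{\sqrt2\,G_F^3s^2}{128\pi^3}\sum_{\alpha\beta}\big|\varepsilon^{eR}_{\alpha\beta}-\eta^{eR}_{\alpha\beta}\big|^2. \tag{20}$$

The prefactor is $1.8\times10^{10}$ ab at 3 TeV. A limit of 1 fb on this signal would confine every entry to $2.4\times10^{-4}$. For comparison, a 0.7% measurement of neutrino-electron scattering reaches about 0.04 or worse for flavor-changing couplings.

### E. An Upper Limit on the Scale

The signal lies entirely in the $J=1$ partial wave of one initial helicity state. Unitarity limits its spin-averaged cross section to $3\pi/s$. By Eq. (16), the tree-level contact description must fail below

$$\sqrt s=v\left(\frac{9216\,\pi^6K}{N_c\,\Delta^2}\right)^{1/8}. \tag{21}$$

For $e_R$ this is $2.9\ {\rm TeV}\times|\Delta|^{-1/4}$. A hidden coupling of $5\times10^{-3}$, at the edge of the NuSOnG reach, would thus imply new dynamics below about 11 TeV.

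## V. SPECIFIC OPERATORS AND EXPERIMENTAL SCENARIOS

### A. Two Operators With the Same NSI

Let $\ell$ be the muon doublet and $\tilde H=i\sigma_2H^*$. Multiply either of the currents

$$J_1^\alpha=\frac{2}{v^2}(\bar\ell\tilde H)\gamma^\alpha(\tilde H^\dagger\ell),\qquad J_2^\alpha=\bar\ell\gamma^\alpha\ell-\frac{2}{v^2}(\bar\ell H)\gamma^\alpha(H^\dagger\ell) \tag{22}$$

by $-(2\Delta/v^2)\,\bar e_R\gamma_\alpha e_R$. Both give $\varepsilon^{eR}=\Delta$ and $\eta^{eR}=0$, so they are identical in a neutrino beam.

The first is the type of operator considered in Refs. [1,8]. It has $\eta'=0$ and yields $W^+W^-$ pairs at the rate $\sigma_*\Delta^2/15$. With $1/\Lambda_8^4=4\Delta/v^4$, this reproduces Eq. (31) of Ref. [8].

The second has $\eta'=-\Delta$. It yields no $W^+W^-$ pairs at leading power, but gives $ZZ$ pairs at the rate $\sigma_*\Delta^2/30$. The mixture $(J_1+2J_2)/3$ attains the minimum, $\sigma_*\Delta^2/45$.

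### B. Modified Muon Decay

Exchange of a charged singlet scalar, as in the Zee model [15], gives $\varepsilon^{eL}=-\kappa_e$ and $\eta^{eL}=0$. Then $\Delta_{eL}=0$, and Eq. (15) is silent. This interaction is not confined to neutral currents, since it shifts the muon decay amplitude. In general $\kappa_e$ must be obtained separately, for example by comparing $G_F$ with other electroweak data.

### C. Lighter Mediators

We have omitted operators with derivatives. For new particles of mass $M$, these correct the vertices of Eq. (9) at relative order $s/M^2$. Table II therefore requires $M$ to lie above the collider energy.

Consider new physics with a single coupling $g_*$, so that $\Delta\simeq g_*^4v^4/4M^4$. The mass reach is then about $0.7g_*$ TeV for NuSOnG, $1.5g_*$ TeV for Ref. [2], and $2.6g_*$ TeV for the measurement described here. The last exceeds 10 TeV when $g_*\gtrsim4$.

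For weaker couplings, an observable $\Delta$ implies states lighter than the collider energy, and these must be treated model by model. We claim no improvement in that regime. Neutrino scattering needs only $M$ above the GeV scale, and there it remains the more general probe.

## VI. SUMMARY AND CONCLUSIONS

A four-fermion neutral-current coupling of the muon neutrino can be hidden from two-body muon reactions, but not from muon annihilation into two fermions and two longitudinal bosons. The sum rules of Eq. (10) hold for any dependence of the interaction on the Higgs field. They imply the optimal minimum rates of Eq. (15), at tree level and leading power.

The resulting projections assume an ideal detector, the two background ceilings of Sec. II, and an interaction which is pointlike at 10 TeV. The ceilings should be checked by a full background calculation. Under these conditions the reach for hidden couplings grows from about 5 TeV to 36–46 TeV, beyond that projected for the neutrino beam of the same collider.
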